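\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\cD}{\mathcal D}
\newcommand{\cB}{\mathcal B}
\newcommand{\Wel}{W_{\mathrm{el}}}
\newcommand{\Wch}{W_{\mathrm{ch}}}
\newcommand{\dx}{\,\mathrm dx}
\newcommand{\dt}{\,\mathrm dt}
\newcommand{\ds}{\,\mathrm ds}
\newcommand{\io}{\int_\Omega}
\allowdisplaybreaks

\title{Energy balance and pointwise flow rule for Cahn-Hilliard systems coupled with elasticity and damage}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

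\begin{abstract}
Heinemann and Kraus coupled the Cahn-Larch\'e system with a unidirectional, rate-dependent law for a damage variable $z$. They constructed weak solutions when the energy contains $|\nabla z|^p$ with $p$ larger than the space dimension $n$. These solutions obey the damage law only through a one-sided variational inequality and an energy inequality. We construct weak solutions for every $p\in(1,\infty)$. Under structural conditions met by the standard homogeneous elastic energies, we then prove that every weak solution is strongly continuous in time, satisfies the energy balance as an equality between any two times, and satisfies the damage flow rule almost everywhere. The results hold on arbitrary Lipschitz domains with mixed boundary conditions and include the case $p=2$, $n=3$. Neither continuity of $z$ in space nor higher integrability of the strain is used.
\end{abstract}

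\noindent{\it AMS Subject classifications:} 35K85, 49J40, 74A45, 35K55, 35J92.\\[1mm]
{\it Keywords:} Cahn-Larch\'e system, unidirectional damage, weak solution, energy balance, $p$-Laplacian, doubly nonlinear inclusion.

\section{Introduction}

Solder joints in electronic devices age in two interacting ways. The components of the alloy demix and coarsen, and the stresses at the phase boundaries weaken the material irreversibly. A model for the lifetime of such a joint should determine the rate at which damage advances, and it should account for all the energy that is lost.

Demixing in an elastic solid is commonly described by the Cahn-Larch\'e system, see \cite{Gar}. Heinemann and Kraus \cite{HK11} added a damage variable $z$ with gradient energy $\frac1p|\nabla z|^p$ and proved existence of weak solutions for $p>n$. In \cite{HK13} they treated $p=2$, with an energy inequality that starts from the initial time only. That paper also covers several components, logarithmic potentials and inhomogeneous elasticity. In both works the damage law is replaced by a one-sided variational inequality and an energy inequality, and the law itself and the energy balance are recovered only for smooth solutions. The difficulty is that the elastic driving force is quadratic in the strain, while $\partial_tz$ is merely square integrable, so the law cannot be tested with $\partial_t z$. The same solution concept is used in later work such as \cite{LRR}, where strong solutions of a viscoelastic model are obtained for short times.

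For rate-dependent damage without phase separation, energy identities are known when additional regularity is available. This is the case for the Laplacian in two dimensions \cite{KRZ13,Neg,ABN}, for an $H^s$-regularization with $s\ge n/2$ \cite{KRZ13}, and for $p>n$ on smooth domains \cite{KRZ19}. For $p>n$ and a class of non-smooth domains, Knees, Rossi and Zanini \cite{KRZ15} construct more regular solutions that obey a chain rule. They also explain why the integrability of the strain which they need cannot be inferred from $z\in H^1\cap L^\infty$ when $n=3$. In the rate-independent theory, all $p>1$ are covered in \cite{TM}. There the energy balance relies on global stability, which rate-dependent solutions lack.

This paper has two results. Theorem \ref{thm:existence} gives weak solutions for every $p\in(1,\infty)$ under the growth assumptions of \cite{HK11}. Theorem \ref{thm:main}, the main result, shows under three further structural conditions that \emph{every} weak solution satisfies the energy balance and the pointwise flow rule. It applies in particular to the solutions of \cite{HK11}, and it needs no additional regularity of the domain, the Dirichlet boundary or the data. As far as we know, this is new for the coupled system for every $p$. For $p=2$ and $n=3$ it appears to be new even for quasi-static elasticity with damage alone.

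We derive the reverse energy inequality from the variational inequality by taking time increments. This strategy is familiar from rate-independent systems. Its closest use is in \cite{CLR}, where $z$ is continuous in space and the remainder is controlled through positivity of the driving force. For $p\le n$ the increments of $z$ need not be uniformly small. Our new ingredient, Proposition \ref{prop:key}, shows that large increments nevertheless contribute nothing in the limit. Roughly speaking, the driving force can concentrate on a small set only if gradient energy was deposited there shortly before. A non-vanishing remainder would need such deposits on infinitely many time scales, and the monotonicity of $z$ limits how often one deposit can be counted.

Section \ref{sec:model} recalls the model and Section \ref{sec:ass} lists the assumptions. The theorems are stated in Section \ref{sec:weak} and proved in Section \ref{sec:proofs}.

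\section{Model}\label{sec:model}

The unknowns on $\Omega_T=(0,T)\times\Omega$ are the displacement $u$, with strain $e(u)=\frac12(\nabla u+\nabla u^T)$, the concentration $c$, and the damage variable $z\in[0,1]$. The value $z=1$ means intact material. The free energy of a state $q=(u,c,z)$ is
\[
\cE(q)=\io\frac12|\nabla c|^2+\frac1p|\nabla z|^p+W(e(u),c,z)\dx,\qquad W(e,c,z)=\Wch(c)+\Wel(e,c,z).
\]
With $\Delta_pz=\operatorname{div}(|\nabla z|^{p-2}\nabla z)$, the system of \cite{HK11} reads
\begin{subequations}\label{eq:system}
\begin{align}
&\partial_tc=\Delta\mu,\qquad \mu=-\Delta c+\partial_cW,\\
&\operatorname{div}\sigma=0,\qquad \sigma=\partial_eW,\\
&0\in-\Delta_pz+\partial_zW+\partial I_{[0,\infty)}(z)-\alpha+\beta\partial_tz+\partial I_{(-\infty,0]}(\partial_tz).\label{eq:inclusion}
\end{align}
\end{subequations}
Here $I_K$ is the indicator function of $K$. Derivatives of $W$ written without arguments are evaluated at $(e(u),c,z)$. We impose $u=b$ on $\Gamma\subseteq\partial\Omega$, zero traction on $\partial\Omega\setminus\Gamma$, homogeneous Neumann conditions for $c$, $\mu$, $z$, and the initial values $c^0$, $z^0$.

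The main example is homogeneous elasticity,
\begin{equation}\label{eq:example}
\Wel=(\Phi(z)+\tilde\eta)\hat W(e,c)+\Psi(z),\qquad \hat W=\tfrac12(e-e^*(c)):\mathbb C(e-e^*(c)),
\end{equation}
with $\tilde\eta>0$, a symmetric positive definite tensor $\mathbb C$ and an affine eigenstrain $e^*$. If $W$ does not depend on $c$ and $c=\mu=0$, then \eqref{eq:system} is a pure damage model. For $p=2$, $\Phi=z^2$ and $\Psi=(1-z)^2$ it is the irreversible viscous Ambrosio-Tortorelli model.

\section{Assumptions and Notation}\label{sec:ass}

\begin{enumerate}
\item[(i)] \textit{Setting.} Let $n\in\{1,2,3\}$, $p\in(1,\infty)$, $\alpha\ge0$ and $\beta>0$. The domain $\Omega\subset\R^n$ is bounded and Lipschitz, and $\Gamma\subseteq\partial\Omega$ is measurable with $\mathcal H^{n-1}(\Gamma)>0$. The data satisfy $b\in W^{1,1}(0,T;W^{1,\infty}(\Omega;\R^n))$, $c^0\in H^1(\Omega)$ and $z^0\in W^{1,p}(\Omega)$ with $0\le z^0\le1$. The functions $\Wel\in C^1(\R^{n\times n}_{\rm sym}\times\R\times[0,1])$ and $\Wch\in C^1(\R)$ are non-negative.

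\item[(ii)] \textit{Convexity and growth.} As in \cite{HK11}, there are $\eta,C>0$ with
\begin{align}
\eta|e_1-e_2|^2&\le(\partial_e\Wel(e_1,c,z)-\partial_e\Wel(e_2,c,z)):(e_1-e_2),\tag{A1}\\
\Wel(e,c,z)&\le C(|e|^2+|c|^2+1),\tag{A2}\\
|\partial_e\Wel(e_1+e_2,c,z)|&\le C(\Wel(e_1,c,z)+|e_2|+1),\tag{A3}\\
|\partial_c\Wel(e,c,z)|&\le C(|e|+|c|^2+1),\tag{A4}\\
|\partial_z\Wel(e,c,z)|&\le C(|e|^2+|c|^2+1),\tag{A5}\\
|\Wch'(c)|&\le C(|c|^{k}+1).\tag{A6}
\end{align}
Here $k=3$ if $n=3$, $k$ is arbitrary if $n=2$, and (A6) is omitted if $n=1$.

\item[(iii)] \textit{Structural conditions.} These are assumed only where stated. There are $\kappa,L>0$ and a non-decreasing $\omega:[0,1]\to[0,\infty)$ with $\omega(0+)=0$ such that, for all arguments with $0\le y\le z\le1$,
\begin{gather}
\begin{aligned}
W(e',c',z)\ge{}&W(e,c,z)+\partial_{(e,c)}W(e,c,z)\cdot(e'-e,c'-c)\\
&+\kappa|e'-e|^2-L(1+|e|+|c|^2+|c'|^2)|c'-c|^2,
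\end{aligned}\tag{B1}\\
-L\le\partial_zW(e,c,y)\le\partial_zW(e,c,z)+\omega(z-y)\big(1+|\partial_zW(e,c,z)|\big),\tag{B2}\\
|\partial_{(e,c)}W(e,c,z)-\partial_{(e,c)}W(e,c,y)|^2\le L(z-y)^2\big(1+|\partial_zW(e,c,z)|\big).\tag{B3}
\end{gather}
\end{enumerate}

\begin{remark}
All these conditions hold for $\Wch=(1-c^2)^2$ and \eqref{eq:example} if $\Phi,\Psi\in C^1([0,1])$ are non-negative and $\Phi$ is either convex and non-decreasing or satisfies $\min\Phi'>0$. Indeed, (A1)--(A6) and (B1) hold because $\hat W$ is quadratic and $\Wch''\ge-4$. Moreover $\Phi'(z)\hat W\le C(1+|\partial_zW|)$. Condition (B2) follows from this, the uniform continuity of $\Psi'$, and the monotonicity or the uniform continuity of $\Phi'$, respectively. For (B3), use also $|\partial_{(e,c)}\hat W|^2\le C\hat W$ and $0\le\Phi(z)-\Phi(y)\le C\Phi'(z)(z-y)$.
\end{remark}

From (A1)--(A3) one obtains
\begin{equation}\label{eq:growth}
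|\partial_eW|\le C(|e|+|c|^2+1),\qquad \Wel\ge\tfrac\eta4|e|^2-C(|c|^4+1).
\end{equation}
Hence $(e,c,z)\mapsto\partial_eW\in L^2$ and $(e,c,z)\mapsto\Wel\in L^1$ are continuous on $L^2\times L^4\times L^2(\Omega;[0,1])$. By (A4) and (A6), $\partial_c\Wel$ and $\Wch'(c)$ are bounded in $L^2$ when $(e,c)$ is bounded in $L^2\times H^1$. In particular, $c\mapsto\io\Wch(c)\dx$ is weakly sequentially continuous on $H^1(\Omega)$.

Let $H^1_\Gamma$ be the space of $\zeta\in H^1(\Omega;\R^n)$ that vanish on $\Gamma$. For $\bar b\in H^1$, $c\in L^4$ and $0\le z\le1$, we denote by $U(\bar b,c,z)$ the minimizer of $u\mapsto\io\Wel(e(u),c,z)\dx$ on $\bar b+H^1_\Gamma$. By (A1), \eqref{eq:growth} and Korn's inequality it exists, is unique, and is characterized by its Euler-Lagrange equation.

We write $\vee$, $\wedge$ for maximum and minimum, $[v]^+=v\vee0$, and $\|\cdot\|_*$ for the norm of $(H^1(\Omega))^*$. We set $Z=W^{1,p}(\Omega)\cap L^\infty(\Omega)$, $Z_+=\{\zeta\in Z\,|\,\zeta\ge0\}$ and
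\begin{gather*}
\cI(v)=\frac1p\io|\nabla v|^p\dx,\qquad\langle Av,\zeta\rangle=\io|\nabla v|^{p-2}\nabla v\cdot\nabla\zeta\dx,\\
\cD(v'|v)=\cI(v')-\cI(v)-\langle Av,v'-v\rangle\ge0.
\end{gather*}
There is a countable subset of $Z_+$ from which each $\zeta\in Z_+$ can be approximated in $W^{1,p}$ by a uniformly bounded sequence. For this reason the time-integrated and the a.e.-in-time forms of the variational inequalities with test functions in $Z_+$ are equivalent. Finally, $\mathcal Q$ is the set of triples with
\begin{gather*}
u\in L^\infty(0,T;H^1(\Omega;\R^n)),\qquad c\in L^\infty(0,T;H^1(\Omega))\cap H^1(0,T;(H^1(\Omega))^*),\\
z\in L^\infty(0,T;W^{1,p}(\Omega))\cap H^1(0,T;L^2(\Omega)).
\end{gather*}
We always take the representatives of $c$ and $z$ that are weakly continuous on $[0,T]$ with values in $H^1$ and $W^{1,p}$. They are strongly continuous in $L^4$ and $L^2$, respectively.

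\section{Weak formulation and main theorems}\label{sec:weak}

\subsection{Weak solutions}

\begin{definition}[Weak solution]\label{def:weak}
Let $q\in\mathcal Q$ with $c(0)=c^0$, $z(0)=z^0$, $z\ge0$ and $\partial_tz\le0$. We call $q$ \emph{admissible} if there is $\mu\in L^2(0,T;H^1(\Omega))$ such that for a.e.\ $t$:
\begin{enumerate}
\item[(i)] for all $\zeta\in H^1(\Omega)$,
\[
\langle\partial_tc,\zeta\rangle=-\io\nabla\mu\cdot\nabla\zeta\dx,\qquad\io\mu\zeta\dx=\io\nabla c\cdot\nabla\zeta+\partial_cW\,\zeta\dx;
\]
\item[(ii)] $u(t)\in b(t)+H^1_\Gamma$ and $\io\sigma:e(\zeta)\dx=0$ for all $\zeta\in H^1_\Gamma$;
\item[(iii)] for all $\zeta\in Z$ with $0\le\zeta\le z(t)$,
\[
\langle Az,\zeta\rangle+\io(\partial_zW-\alpha+\beta\partial_tz)\zeta\dx\le0.
\]
\end{enumerate}
In view of (ii), we then put $u(t)=U(b(t),c(t),z(t))$ for \emph{all} $t\in[0,T]$ and define
\[
\cB(t)=\cE(q(t))+\int_0^t\!\!\io\alpha|\partial_tz|+\beta|\partial_tz|^2+|\nabla\mu|^2-\sigma:e(\partial_tb)\dx\ds.
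\]
An admissible triple is a \emph{weak solution} if
\begin{enumerate}
\item[(iv)] $\cB(t)\le\cB(0)$ for a.e.\ $t\in[0,T]$.
\end{enumerate}
\end{definition}

\begin{remark}\label{rem:compare}
Condition (iv) is the energy inequality of \cite{HK13}. In \cite[Definition 4.5]{HK11} it is replaced by
\begin{enumerate}
\item[(iv)$'$] $\cB(t_2)\le\cB(t_1)$ for a.e.\ $0\le t_1\le t_2\le T$.
\end{enumerate}
Both papers state the variational inequality for all test functions of one sign, with an additional multiplier $r$ such that $\langle r,\zeta-z\rangle\le0$ for $\zeta\in Z_+$. That form is equivalent to (iii). Inserting $z\pm\zeta$ shows $\langle r,\zeta\rangle=0$ for $0\le\zeta\le z$, which gives (iii). Conversely, by (iii) and Lemma \ref{lem:obstacle} one may take $r=-\chi_{\{z=0\}}[\partial_zW]^+\in L^1(\Omega_T)$.
\end{remark}

\begin{theorem}[Existence theorem - all exponents]\label{thm:existence}
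In the setting of Section \ref{sec:ass}, assume {\rm(A1)--(A6)}. For every $p\in(1,\infty)$ there exists a weak solution.
\end{theorem}

\subsection{Energy balance and flow rule}

For an admissible triple we introduce the reaction force of the irreversibility constraint,
\begin{equation}\label{eq:rho}
\langle\rho(t),\zeta\rangle=-\langle Az(t),\zeta\rangle-\io\big(\chi_{\{z>0\}}\partial_zW-\alpha+\beta\partial_tz\big)(t)\,\zeta\dx,\qquad\zeta\in Z.
\end{equation}
The inclusion \eqref{eq:inclusion} formally requires $\langle\rho,\partial_tz\rangle=0$. This is the relation that had to be given up in \cite{HK11}.

\begin{theorem}[Energy balance and flow rule]\label{thm:main}
In the setting of Section \ref{sec:ass}, assume {\rm(A1)--(A6)} and {\rm(B1)--(B3)}. Let $p\in(1,\infty)$, and let $q$ be any admissible triple satisfying {\rm(iv)} or {\rm(iv)$'$}. Then:
\begin{enumerate}
\item[\rm(a)] $q\in C([0,T];H^1(\Omega;\R^n)\times H^1(\Omega)\times W^{1,p}(\Omega))$.
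\item[\rm(b)] For all $0\le t_1\le t_2\le T$,
\begin{multline*}
\cE(q(t_2))+\int_{t_1}^{t_2}\!\!\io\alpha|\partial_tz|+\beta|\partial_tz|^2+|\nabla\mu|^2\dx\dt\\
=\cE(q(t_1))+\int_{t_1}^{t_2}\!\!\io\sigma:e(\partial_tb)\dx\dt.
\end{multline*}
\item[\rm(c)] For a.e.\ $t$ the functional $\rho(t)$ is non-negative on $Z_+$, and
\[
\lim_{h\searrow0}\int_0^{T-h}\Big\langle\rho(t),\frac{z(t+h)-z(t)}h\Big\rangle\dt=0.
\]
\item[\rm(d)] For a.e.\ $t$ the distribution $\Delta_pz(t)$ is a finite Radon measure on $\Omega$ with non-negative singular part. Its Lebesgue density $(\Delta_pz)^a$ satisfies
\begin{equation}\label{eq:flow}
\beta\,\partial_tz=-\big[\chi_{\{z>0\}}\partial_zW-\alpha-(\Delta_pz)^a\big]^+\quad\text{a.e.\ in }\Omega_T.
\end{equation}
In particular, \eqref{eq:inclusion} holds a.e.\ in $\Omega_T$ with $(\Delta_pz)^a$ in place of $\Delta_pz$.
\end{enumerate}
\end{theorem}

The two theorems together strengthen \cite[Theorem 4.6]{HK11} as follows.

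\begin{corollary}
Assume {\rm(A1)--(A6)} and {\rm(B1)--(B3)}. For every $p\in(1,\infty)$ there exists a weak solution in the sense of \cite[Definition 4.5]{HK11}, and every such solution has the properties {\rm(a)--(d)}.
\end{corollary}

\begin{remark}
\begin{enumerate}
\item[(i)] The singular part in (d) does occur. Take $\Omega=(-1,1)$, $p=2$, $\alpha=1$, $W=(1+z)|e|^2$, $b=0$ and $z^0=\frac12+|x|-\frac12x^2$. The stationary triple $(0,0,z^0)$ is a weak solution, and $\Delta z=2\delta_0-1$.
\item[(ii)] Conditions (B1)--(B3) are not assumed in \cite{HK11}. Without them our construction gives (iv), but we do not obtain (iv)$'$. We make no claim about uniqueness, or about the inhomogeneous and logarithmic energies of \cite{HK13}.
\end{enumerate}
\end{remark}

\section{Proof of the main theorems}\label{sec:proofs}

\subsection{Preliminaries}

\begin{lemma}[Equilibrium displacement]\label{lem:U}
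The map $U$ is continuous from $H^1\times L^4\times L^2(\Omega;[0,1])$ to $H^1$.
\end{lemma}
\begin{proof}
Let $(b_k,c_k,z_k)\to(\bar b,c,z)$, with minimizers $u_k$ and $u$. Put $\tilde u_k=u+b_k-\bar b$. Since $u_k-\tilde u_k\in H^1_\Gamma$, (A1) and the two Euler-Lagrange equations give
\[
\eta\|e(u_k-\tilde u_k)\|_{L^2}^2\le\io\big(\partial_eW(e(u),c,z)-\partial_eW(e(\tilde u_k),c_k,z_k)\big):e(u_k-\tilde u_k)\dx.
\]
The first factor tends to $0$ in $L^2$, and Korn's inequality yields the claim.
\end{proof}

The next lemma is a variant of \cite[Lemma 5.3]{HK11} that does not need continuity.

\begin{lemma}[Removal of the obstacle]\label{lem:obstacle}
Let $v\in Z_+$ and $F\in L^1(\Omega)$ satisfy $\langle Av,\zeta\rangle+\io F\zeta\dx\le0$ for all $\zeta\in Z$ with $0\le\zeta\le v$. Then
\[
\langle Av,\zeta\rangle+\int_{\{v>0\}}F\zeta\dx\le0\qquad\text{for all }\zeta\in Z_+.
\]
\end{lemma}
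\begin{proof}
Let $\vartheta_\varepsilon=(v/\varepsilon)\wedge1$. A small positive multiple of $\vartheta_\varepsilon\zeta$ is a valid test function. Since $\zeta\,\nabla v\cdot\nabla\vartheta_\varepsilon\ge0$, we get $\io\vartheta_\varepsilon(|\nabla v|^{p-2}\nabla v\cdot\nabla\zeta+F\zeta)\dx\le0$. Let $\varepsilon\searrow0$ and use $\nabla v=0$ a.e.\ on $\{v=0\}$.
\end{proof}

We also need some classical facts about $\cI$. The operations $\vee$ and $\wedge$ are continuous on $W^{1,p}(\Omega)$, and
\begin{equation}\label{eq:lattice}
\cI(v_1\vee v_2)+\cI(v_1\wedge v_2)=\cI(v_1)+\cI(v_2).
\end{equation}
For $a,a'\in\R^n$ let $D(a'|a)=\frac1p|a'|^p-\frac1p|a|^p-|a|^{p-2}a\cdot(a'-a)$ be the integrand of $\cD$. With $C=C(p)$,
\begin{equation}\label{eq:D}
C^{-1}(|a|+|k|)^{p-2}|k|^2\le D(a+k|a)\le C(|a|+|k|)^{p-2}|k|^2.
\end{equation}
By homogeneity it suffices to check this for $|a|+|k|=1$. There it follows from Taylor's formula for small $k$, and from compactness and strict convexity otherwise. For $\theta\in(0,1]$ we have $\theta(|a|+|k|)\le|a|+\theta|k|\le|a|+|k|$. So \eqref{eq:D} implies
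\begin{equation}\label{eq:D2}
D(a|a')\le C\,D(a'|a),\qquad D(a+\theta(a-a')|a)\le C\theta^{p\wedge2}D(a'|a).
\end{equation}

\subsection{Existence for all exponents}

We update $z$, $c$ and $u$ one after the other; compare the alternating scheme in \cite{Neg}. Derivatives of $W$ are replaced by difference quotients, a device known from the numerics of phase field equations \cite{DN}. This gives a discrete energy inequality with the full dissipation, so no regularization is needed.

Let $\tau=T/M$, $t_m=m\tau$ and $q^0=(U(b(0),c^0,z^0),c^0,z^0)$. For consecutive states $q^{m-1}$, $q^m$ we abbreviate
\begin{align*}
P^m&=\int_0^1\partial_zW\big(e(u^{m-1}),c^{m-1},z^m+s(z^{m-1}-z^m)\big)\ds,\qquad\gamma^m=\alpha+\beta\,\frac{z^{m-1}-z^m}\tau,\\
Q^m&=\int_0^1\partial_cW\big(e(u^{m-1}),c^{m-1}+s(c^m-c^{m-1}),z^m\big)\ds,\\
w^m&=\int_{t_{m-1}}^{t_m}\io\partial_eW\big(e(u^{m-1}+b(s)-b(t_{m-1})),c^m,z^m\big):e(\partial_tb)\dx\ds.
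\end{align*}

\begin{lemma}[Time-discrete solutions]\label{lem:discrete}
For $m=1,\dots,M$ there are $z^m\in Z$ and $c^m,\mu^m\in H^1(\Omega)$ with $0\le z^m\le z^{m-1}$ such that, with $u^m=U(b(t_m),c^m,z^m)$,
\begin{equation}\label{eq:d1}
\io\frac{c^m-c^{m-1}}\tau\zeta\dx=-\io\nabla\mu^m\cdot\nabla\zeta\dx,\qquad\io\mu^m\zeta\dx=\io\nabla c^m\cdot\nabla\zeta+Q^m\zeta\dx
\end{equation}
for all $\zeta\in H^1(\Omega)$, and
\begin{gather}
\langle Az^m,\zeta\rangle+\io(\chi_{\{z^m>0\}}P^m-\gamma^m)\zeta\dx\le0\qquad\text{for all }\zeta\in Z_+,\label{eq:d2}\\
\cE(q^m)+\io\gamma^m(z^{m-1}-z^m)+\tau|\nabla\mu^m|^2\dx\le\cE(q^{m-1})+w^m,\label{eq:d3}\\
|w^m|\le C\big(1+\cE(q^{m-1})\big)\int_{t_{m-1}}^{t_m}\|\nabla\partial_tb\|_{L^\infty}\ds.\label{eq:d4}
\end{gather}
\end{lemma}
\begin{proof}
Write $(\bar u,\bar c,\bar z)=q^{m-1}$ and $\bar e=e(\bar u)$.

(i) \textit{Damage.} For $y\in[0,1]$ let $P(x,y)=\int_0^1\partial_zW(\bar e,\bar c,y+s(\bar z-y))\ds$. This function is continuous in $y$ and has an integrable majorant by (A5). By the direct method,
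\[
v\mapsto\cI(v)+\io\Big(\int_0^{v(x)}P(x,y)\,\mathrm dy-\alpha v+\frac\beta{2\tau}|v-\bar z|^2\Big)\dx
\]
has a minimizer $z^m$ on $\{v\in Z\,|\,0\le v\le\bar z\}$. For all $v$ in this set,
\[
\langle Az^m,v-z^m\rangle+\io(P^m-\gamma^m)(v-z^m)\dx\ge0.
\]
Lemma \ref{lem:obstacle} and $\gamma^m\ge0$ give \eqref{eq:d2}. Now choose $v=\bar z$. Convexity of $\cI$ and the identity $P^m(\bar z-z^m)=W(\bar e,\bar c,\bar z)-W(\bar e,\bar c,z^m)$ yield
\begin{equation}\label{eq:s1}
\cE(\bar u,\bar c,z^m)+\io\gamma^m(\bar z-z^m)\dx\le\cE(q^{m-1}).
\end{equation}

(ii) \textit{Concentration.} Let $V_0$ be the space of $H^1$-functions with mean zero, and let $(-\Delta)^{-1}:V_0\to V_0$ be the inverse Neumann Laplacian. For $v\in V_0$ put $Q(v)=\int_0^1\partial_cW(\bar e,\bar c+sv,z^m)\ds$. Define $\mathcal Sv\in V_0$ by the Lax-Milgram lemma through
\[
\io\nabla\mathcal Sv\cdot\nabla\zeta+\tfrac1\tau\zeta\,(-\Delta)^{-1}\mathcal Sv\dx=-\io\nabla\bar c\cdot\nabla\zeta+Q(v)\zeta\dx,\qquad\zeta\in V_0.
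\]
If $v_k\rightharpoonup v$ in $V_0$, then $Q(v_k)$ is bounded in $L^2$ and tends to $Q(v)$ in measure. It therefore converges weakly in $L^2$ and strongly in $(H^1)^*$. Thus $\mathcal S$ is continuous and compact. If $v=\vartheta\mathcal Sv$ with $\vartheta\in[0,1]$, we test with $v$ and use $Q(v)v=W(\bar e,\bar c+v,z^m)-W(\bar e,\bar c,z^m)$ to find
\[
\|\nabla v\|_{L^2}^2\le\|\nabla\bar c\|_{L^2}\|\nabla v\|_{L^2}+\io W(\bar e,\bar c,z^m)\dx.
\]
By Schaefer's theorem, $\mathcal S$ has a fixed point $v$. Then $c^m=\bar c+v$ and $\mu^m=-\frac1\tau(-\Delta)^{-1}v+|\Omega|^{-1}\io Q(v)\dx$ satisfy \eqref{eq:d1}. Testing the two equations with $\mu^m$ and $v$, respectively, gives
\begin{equation}\label{eq:s2}
\cE(\bar u,c^m,z^m)+\tau\|\nabla\mu^m\|_{L^2}^2\le\cE(\bar u,\bar c,z^m).
\end{equation}

(iii) \textit{Displacement.} By minimality,
\[
\cE(q^m)\le\cE(\bar u+b(t_m)-b(t_{m-1}),c^m,z^m)=\cE(\bar u,c^m,z^m)+w^m.
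\]
With \eqref{eq:s1} and \eqref{eq:s2} this proves \eqref{eq:d3}. Estimate \eqref{eq:d4} follows from (A3) and $\cE(\bar u,c^m,z^m)\le\cE(q^{m-1})$.
\end{proof}

On $(t_{m-1},t_m]$ we set $q_M=q^m$ and $q_M^-=q^{m-1}$, and we define $\mu_M$, $P_M$, $Q_M$, $\gamma_M$ in the same way as $q_M$. The piecewise affine interpolants are $\hat c_M$ and $\hat z_M$.

\begin{proof}[Proof of Theorem \ref{thm:existence}]
(i) \textit{Compactness.} By \eqref{eq:d3}, \eqref{eq:d4} and the discrete Gronwall lemma, the energies and the total dissipation are bounded independently of $M$. Moreover $\io c^m\dx=\io c^0\dx$ and $\io\mu^m\dx=\io Q^m\dx$. Using \eqref{eq:growth} and the inequalities of Poincar\'e and Korn, we see that $(u_M,\hat c_M,\hat z_M)$ is bounded in the spaces defining $\mathcal Q$, and $\mu_M$ is bounded in $L^2(0,T;H^1)$.

We pass to subsequences without relabeling. Then $\hat c_M$, $\hat z_M$ and $\mu_M$ converge weakly-$\star$ in these spaces to limits $c$, $z$ and $\mu$. By the Arzel\`a-Ascoli theorem and Ehrling's lemma, $\hat c_M\to c$ in $C([0,T];L^4)$ and $\hat z_M\to z$ in $C([0,T];L^2)$. The piecewise constant interpolants converge uniformly in time to the same limits, and we may assume $z_M\to z$ a.e. The initial conditions and the constraints on $z$ are preserved. Lemma \ref{lem:U} gives
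\[
u_M(t),\,u_M^-(t)\to u(t):=U(b(t),c(t),z(t))\quad\text{in $H^1$ for every }t\in(0,T],
\]
and hence convergence in $L^2(0,T;H^1)$. By the growth conditions and Vitali's theorem, $Q_M\rightharpoonup\partial_cW$ in $L^2(\Omega_T)$ and $P_M\to\partial_zW$ in $L^1(\Omega_T)$. In particular, conditions (i) and (ii) of Definition \ref{def:weak} hold.

(ii) \textit{Convergence of $\nabla z_M$.} We use the truncation argument of Boccardo and Murat \cite{BoMu}. Let $\psi_\varepsilon(s)=(-\varepsilon)\vee(s\wedge\varepsilon)$. Testing \eqref{eq:d2} with $\varepsilon+\psi_\varepsilon(z_M-z)$ gives $\int_0^T\langle Az_M,\psi_\varepsilon(z_M-z)\rangle\dt\le C\varepsilon$. Since $\psi_\varepsilon(z_M-z)\rightharpoonup0$ in $L^p(0,T;W^{1,p})$, the functions
\[
R_M=\big(|\nabla z_M|^{p-2}\nabla z_M-|\nabla z|^{p-2}\nabla z\big)\cdot\nabla(z_M-z)\ge D(\nabla z_M|\nabla z)
\]
satisfy $\limsup_M\int_{\{|z_M-z|<\varepsilon\}}R_M\dx\dt\le C\varepsilon$. As $z_M\to z$ in measure and $\varepsilon$ is arbitrary, $R_M\to0$ in measure. By \eqref{eq:D}, $\nabla z_M\to\nabla z$ a.e.\ along a subsequence. Thus $|\nabla z_M|^{p-2}\nabla z_M\rightharpoonup|\nabla z|^{p-2}\nabla z$ in $L^{p/(p-1)}(\Omega_T)$.

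(iii) \textit{The two inequalities.} Let $\chi$ be a weak-$\star$ limit of $\chi_{\{z_M>0\}}$ in $L^\infty(\Omega_T)$. Then $\chi=1$ a.e.\ on $\{z>0\}$. Passing to the limit in the time-integrated form of \eqref{eq:d2}, we obtain for a.e.\ $t$
\[
\langle Az,\zeta\rangle+\io(\chi\,\partial_zW-\alpha+\beta\partial_tz)\zeta\dx\le0\qquad\text{for all }\zeta\in Z_+.
\]
This implies condition (iii) of Definition \ref{def:weak}. Finally, fix $t\in(0,T]$ and sum \eqref{eq:d3} up to the index with $t\in(t_{m-1},t_m]$. The work terms converge to $\int_0^t\io\sigma:e(\partial_tb)\dx\ds$ by dominated convergence. The energy and the dissipation are lower semicontinuous. Hence $\cB(t)\le\cB(0)$.
\end{proof}

\subsection{Decreasing families of subsolutions}\label{sec:sub}

This subsection does not refer to the system and is valid in every dimension. Let
\[
z\in L^\infty(0,T;W^{1,p}(\Omega))\cap H^1(0,T;L^2(\Omega)),\qquad0\le z\le1,\qquad\partial_tz\le0,
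\]
and let $g\in L^2(\Omega_T)$ with $g\ge0$. We assume that, for a.e.\ $t$,
\begin{equation}\label{eq:lambda}
\langle\lambda(t),\zeta\rangle:=\io g(t)\zeta\dx-\langle Az(t),\zeta\rangle\ge0\qquad\text{for all }\zeta\in Z_+.
\end{equation}
We put $z(t)=z(T)$ for $t>T$ and
\[
d_h(t)=z(t)-z(t+h)\in Z_+.
\]
Then $d_h/h$ is bounded in $L^2(\Omega_T)$ and converges there to $|\partial_tz|$ as $h\searrow0$. By monotonicity,
\begin{equation}\label{eq:tele}
\frac1h\int_{t_1}^{t_2}d_h\dt=\frac1h\int_{t_1}^{t_1+h}z\dt-\frac1h\int_{t_2}^{t_2+h}z\dt\le z(t_1)-z(t_2+h)\quad\text{for }0\le t_1\le t_2.
\end{equation}
The first two lemmas express that the gradient energy can only grow, up to the effect of $g$. A monotonicity of this kind is also used in \cite{BaMi}.

\begin{lemma}[Continuity in time]\label{lem:cont}
We have $z\in C([0,T];W^{1,p}(\Omega))$.
\end{lemma}
\begin{proof}
Let $G(t)=\int_0^t\io g|\partial_tz|\dx\ds$. Fix $0<s<t<T$ and $v\in Z$ with $z(t)\le v\le z(s)$. The function $\phi(r)=\cI(z(r)\vee v)$ is bounded and lower semicontinuous. Apply \eqref{eq:lattice} to $z(r)$ and $z(r+\tau)\vee v$. Their maximum is $z(r)\vee v$, and their minimum is $z(r)-\xi$ with $0\le\xi\le d_\tau(r)$. By convexity and \eqref{eq:lambda}, for a.e.\ $r$,
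\[
\phi(r+\tau)-\phi(r)=\cI(z(r)-\xi)-\cI(z(r))\ge-\langle Az(r),\xi\rangle\ge-\io g(r)d_\tau(r)\dx.
\]
Dividing by $\tau\searrow0$ shows $(\phi+G)'\ge0$ in the sense of distributions. So $\phi+G$ is non-decreasing outside a null set. Now $\phi(r)=\cI(z(r))$ for $r\le s$, and $\phi(r)=\cI(v)$ for $r\ge t$. Letting $r\nearrow s$ and $r\searrow t$ outside the null set and using lower semicontinuity, we get
\begin{equation}\label{eq:almostmin}
\cI(z(s))\le\cI(v)+G(t)-G(s).
\end{equation}
The choice $v=z(t)$ shows that $\cI(z(\cdot))+G$ is non-decreasing on $(0,T)$. Hence $\|\nabla z(\cdot)\|_{L^p}$ has one-sided limits at each $t_0\in[0,T]$. Next take $v=\frac12(z(s)+z(t))$ and let $s,t$ tend to $t_0$ from the same side. By \eqref{eq:almostmin} and the uniform convexity of $L^p$, $\|\nabla z(s)-\nabla z(t)\|_{L^p}\to0$. So $z$ has strong one-sided limits at $t_0$. By weak continuity they equal $z(t_0)$.
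\end{proof}

\begin{lemma}[Bounds for the increments]\label{lem:bounds}
There is $C_0>0$ such that for all $h\in(0,T)$
\[
\frac1h\int_0^{T-h}\langle\lambda(t),d_h(t)\rangle+\cD(z(t+h)|z(t))+\langle\lambda(t+h),d_h(t)\rangle\dt\le C_0.
\]
Each of the three terms is non-negative.
\end{lemma}
\begin{proof}
Let $i_h(t)=\cI(z(t+h))-\cI(z(t))$. Then $\frac1h\int_0^{T-h}i_h\dt\le\sup_t\cI(z(t))$. By the definitions,
\begin{align*}
\langle\lambda(t),d_h(t)\rangle+\cD(z(t+h)|z(t))&=i_h(t)+\io g(t)d_h(t)\dx,\\
\langle\lambda(t+h),d_h(t)\rangle&=i_h(t)+\io g(t+h)d_h(t)\dx+\cD(z(t)|z(t+h)).
\end{align*}
The first identity bounds the first two terms. The second identity and the first inequality in \eqref{eq:D2} then bound the third.
\end{proof}

\begin{proposition}[Large increments are negligible]\label{prop:key}
For every $\delta>0$,
\begin{equation}\label{eq:key}
\lim_{h\searrow0}\frac1h\int_0^{T-h}\big\langle\lambda(t),[d_h(t)-\delta]^+\big\rangle\dt=0.
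\end{equation}
\end{proposition}
\begin{proof}
Fix $\theta\in(0,1]$. For $0\le s\le t\le T-h$ define
\[
v_h(t)=z(t)+\theta[d_h(t)-\delta]^+,\qquad X_h(s,t)=\cI(z(s))-\cI\big(z(s)\vee v_h(t)\big).
\]
Thus $X_h(s,t)$ is the energy saved at time $s$ by raising $z(s)$ to the level $v_h(t)$. By Lemma \ref{lem:cont}, $X_h$ is uniformly continuous for fixed $h$. Note that
\begin{equation}\label{eq:support}
v_h(t)=z(t)\le z(s)\qquad\text{on }\{d_h(t)\le\delta\}.
\end{equation}
In steps (i)--(iii) we prove
\begin{equation}\label{eq:claim}
\limsup_{h\searrow0}\frac1h\int_0^{T-h}X_h(t,t)\dt\le0.
\end{equation}

(i) \textit{A fixed time grid does not contribute.} Let $N_h(x)$ be $1/h$ times the measure of $\{t\in(0,T-h)\,|\,d_h(t,x)>\delta\}$. By \eqref{eq:tele} and Chebyshev's inequality,
\[
0\le N_h\le\delta^{-1},\qquad\io N_h\dx\le h\,\delta^{-2}\|\partial_tz\|_{L^2(\Omega_T)}^2.
\]
By \eqref{eq:support}, $X_h(s,t)\le\int_{\{d_h(t)>\delta\}}|\nabla z(s)|^p\dx$. For fixed $H>0$, dominated convergence therefore gives
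\begin{equation}\label{eq:static}
\frac1h\int_0^{T-h}X_h\big(H\lfloor t/H\rfloor,t\big)\dt\le\sum_{0\le i\le T/H}\io N_h|\nabla z(iH)|^p\dx\to0\quad\text{as }h\searrow0.
\end{equation}

(ii) \textit{One step backwards in time.} Let $0<\tau\le s\le t$. Apply \eqref{eq:lattice} to $z(s-\tau)$ and $z(s)\vee v_h(t)$. Their maximum is $z(s-\tau)\vee v_h(t)$. Their minimum is $z(s)+\xi_{h,\tau}(s,t)$, where
\[
\xi_{h,\tau}(s,t)=\big[\big(z(s-\tau)\wedge v_h(t)\big)-z(s)\big]^+.
\]
Convexity of $\cI$ and $g\ge0$ yield, for a.e.\ $s$,
\begin{equation}\label{eq:step}
X_h(s,t)-X_h(s-\tau,t)=\cI(z(s))-\cI\big(z(s)+\xi_{h,\tau}(s,t)\big)\le\langle\lambda(s),\xi_{h,\tau}(s,t)\rangle.
\end{equation}
The function $\xi_{h,\tau}(s,t)$ is at most $d_\tau(s-\tau)$, and by \eqref{eq:support} it vanishes where $d_h(t)\le\delta$. Hence
\begin{equation}\label{eq:xi}
0\le\xi_{h,\tau}(s,t)\le\delta^{-1}\,d_\tau(s-\tau)\,d_h(t).
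\end{equation}

(iii) \textit{Summation over many time scales.} Suppose that \eqref{eq:claim} fails. Then there is $\varepsilon>0$ with $\frac1h\int_0^{T-h}X_h(t,t)\dt\ge3\varepsilon$ for arbitrarily small $h$. Starting from $H_1=T$, we choose numbers $h_j$ and $H_{j+1}$ recursively, and we write
\[
X_j=X_{h_j},\qquad s_j^-(t)=H_j\lfloor t/H_j\rfloor,\qquad s_j^+(t)=s_j^-(t)\vee(t-2H_{j+1}).
\]
Given $H_j$, use \eqref{eq:static} to pick $h_j\in(0,H_j)$ with
\[
\frac1{h_j}\int_0^{T-h_j}X_j(t,t)\dt\ge3\varepsilon,\qquad\frac1{h_j}\int_0^{T-h_j}X_j(s_j^-(t),t)\dt\le\varepsilon.
\]
Since $0\le t-s_j^+(t)\le2H_{j+1}$ and $X_j$ is uniformly continuous, we can then pick $H_{j+1}\in(0,H_j/2]$ so small that
\begin{equation}\label{eq:gain}
\frac1{h_j}\int_0^{T-h_j}X_j(s_j^+(t),t)-X_j(s_j^-(t),t)\dt\ge\varepsilon.
\end{equation}
The integrand in \eqref{eq:gain} is the limit, as $\tau\searrow0$, of
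\[
\frac1\tau\int_{\{s\,|\,s_j^-(t)+\tau<s<s_j^+(t)\}}X_j(s,t)-X_j(s-\tau,t)\ds.
\]
This expression is either zero or a difference of two averages of $X_j(\cdot,t)$, so it is bounded uniformly in $t$ and $\tau$. Fix $J\in\mathbb N$ and sum \eqref{eq:gain} over $j\le J$. Dominated convergence, \eqref{eq:step} and Fubini's theorem give
\begin{equation}\label{eq:sum}
J\varepsilon\le\liminf_{\tau\searrow0}\frac1\tau\int_\tau^T\langle\lambda(s),\Xi_\tau(s)\rangle\ds,\qquad\Xi_\tau(s)=\sum_{j=1}^J\frac1{h_j}\int_{S_{j,\tau}(s)}\xi_{h_j,\tau}(s,t)\dt,
\end{equation}
where $S_{j,\tau}(s)=\{t\in(0,T-h_j)\,|\,s_j^-(t)+\tau<s<s_j^+(t)\}$. The integrals defining $\Xi_\tau$ are Bochner integrals in $W^{1,p}\cap L^2$, a space on which $\lambda(s)$ is continuous.

If $t\in S_{j,\tau}(s)$, then $s+2H_{j+1}<t<s+H_j$. By \eqref{eq:xi}, \eqref{eq:tele} and $h_j\le H_j$, it follows that
\[
0\le\Xi_\tau(s)\le\frac{d_\tau(s-\tau)}\delta\sum_{j=1}^J\big(z(s+2H_{j+1})-z(s+2H_j)\big)\le\frac{d_\tau(s-\tau)}\delta,
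\]
because the sum telescopes. Since $\lambda(s)$ is non-negative on $Z_+$, \eqref{eq:sum} and Lemma \ref{lem:bounds} imply
\[
J\varepsilon\le\liminf_{\tau\searrow0}\frac1{\delta\tau}\int_0^{T-\tau}\langle\lambda(t+\tau),d_\tau(t)\rangle\dt\le\frac{C_0}\delta.
\]
This is false for large $J$, so \eqref{eq:claim} holds.

(iv) \textit{Conclusion.} Let $\zeta_h=[d_h-\delta]^+$. We have $X_h(t,t)=-\theta\langle Az(t),\zeta_h(t)\rangle-\cD(v_h(t)|z(t))$ and
\[
\nabla v_h(t)=\nabla z(t)+\theta\chi_{\{d_h(t)>\delta\}}\big(\nabla z(t)-\nabla z(t+h)\big).
\]
The second inequality in \eqref{eq:D2} therefore gives
\[
0\le\langle\lambda(t),\zeta_h(t)\rangle\le\io g(t)\zeta_h(t)\dx+\theta^{-1}X_h(t,t)+C\theta^{(p\wedge2)-1}\cD(z(t+h)|z(t)).
\]
Integrate over $(0,T-h)$ and divide by $h$. The first term on the right is then at most $\|g\chi_{\{d_h>\delta\}}\|_{L^2(\Omega_T)}\|d_h/h\|_{L^2(\Omega_T)}$, which tends to $0$. By \eqref{eq:claim} and Lemma \ref{lem:bounds}, the upper limit in \eqref{eq:key} is at most $CC_0\theta^{(p\wedge2)-1}$. Letting $\theta\searrow0$ finishes the proof.
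\end{proof}

\begin{corollary}[Vanishing remainder]\label{cor:remainder}
Let $f\in L^1(\Omega_T)$, $f\ge0$, satisfy $\io f(t)\zeta\dx\le\langle\lambda(t),\zeta\rangle$ for a.e.\ $t$ and all $\zeta\in Z_+$. Let $\bar\omega:[0,1]\to[0,\infty)$ be non-decreasing with $\bar\omega(0+)=0$. Then
\[
\lim_{h\searrow0}\frac1h\int_0^{T-h}\!\!\io f\,\bar\omega(d_h)\,d_h\dx\dt=0.
\]
\end{corollary}
\begin{proof}
For $d\in[0,1]$ and $0<\delta\le\frac12$ we have $\bar\omega(d)d\le\bar\omega(2\delta)d+2\bar\omega(1)[d-\delta]^+$. By Lemma \ref{lem:bounds} and Proposition \ref{prop:key}, the upper limit is at most $C_0\bar\omega(2\delta)$. Let $\delta\searrow0$.
\end{proof}

\subsection{Energy balance and flow rule}

From now on (B1)--(B3) hold, and $q$ is an admissible triple. We set
\[
E(t)=\cE(q(t)),\quad\gamma=\alpha-\beta\partial_tz\ge0,\quad g=\gamma+2L+1,\quad f=\chi_{\{z>0\}}(1+|\partial_zW|).
\]
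By Definition \ref{def:weak}\,(iii), Lemma \ref{lem:obstacle} and $\gamma\ge0$, the functional $\rho(t)$ in \eqref{eq:rho} is non-negative on $Z_+$ for a.e.\ $t$. Since $\partial_zW\ge-L$, it follows for $\zeta\in Z_+$ that
\[
\io g\zeta\dx-\langle Az,\zeta\rangle=\langle\rho,\zeta\rangle+\io(\chi_{\{z>0\}}\partial_zW+2L+1)\zeta\dx\ge\io f\zeta\dx.
\]
Hence all results of Section \ref{sec:sub} apply to $z$, $g$ and $f$.

\begin{lemma}[Lower expansion of the energy]\label{lem:taylor}
Let $\bar\omega(d)=\omega(d)+Ld/(4\kappa)$. There is $K>0$ such that for a.e.\ $t$, all $s\in[0,T]$ and all $d\in Z$ with $0\le d\le z(t)$,
\begin{align*}
\cE(u(s),c(s),z(t)-d)-E(t)\ge{}&\io\sigma(t):e(b(s)-b(t))+\mu(t)(c(s)-c(t))-\gamma(t)d\dx\\
&+\langle\rho(t),d\rangle-K\|c(s)-c(t)\|_*^2-\io f(t)\,\bar\omega(d)\,d\dx.
\end{align*}
\end{lemma}
\begin{proof}
Write $(e,c,z)$ for the values at time $t$ and $(e',c')$ for those at time $s$. Put $y=z-d$. Integrating (B2) gives
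\[
W(e,c,y)\ge W(e,c,z)-\partial_zW\,d-(1+|\partial_zW|)\,\omega(d)\,d.
\]
By (B3) and Young's inequality,
\[
\big(\partial_{(e,c)}W(e,c,y)-\partial_{(e,c)}W(e,c,z)\big)\cdot(e'-e,c'-c)\ge-\kappa|e'-e|^2-\kappa|c'-c|^2-\frac{Ld^2}{4\kappa}(1+|\partial_zW|).
\]
We combine these with (B1) at the damage value $y$. As $d=0$ on $\{z=0\}$, we obtain
\begin{align*}
W(e',c',y)-W(e,c,z)\ge{}&\sigma:(e'-e)+\partial_cW\,(c'-c)-\chi_{\{z>0\}}\partial_zW\,d-f\,\bar\omega(d)\,d\\
&-C(1+|e|+|c|^2+|c'|^2)|c'-c|^2.
\end{align*}
The weight in the last term is bounded in $L^2(\Omega)$ uniformly in $s$ and $t$. Since $H^1\subset L^4$ compactly, Ehrling's lemma bounds the integral of this term by
\[
C\|c'-c\|_{L^4}^2\le\tfrac12\|\nabla(c'-c)\|_{L^2}^2+K\|c'-c\|_*^2.
\]
For the gradient terms we use
\[
\tfrac12|\nabla c'|^2-\tfrac12|\nabla c|^2=\nabla c\cdot\nabla(c'-c)+\tfrac12|\nabla(c'-c)|^2,\qquad\cI(y)-\cI(z)\ge-\langle Az,d\rangle.
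\]
It remains to test the equation for $\mu(t)$ with $c'-c$, to test the force balance at time $t$ with $u(s)-b(s)-u(t)+b(t)$, and to insert \eqref{eq:rho}.
\end{proof}

\begin{proposition}[Reverse energy inequality]\label{prop:reverse}
Every admissible triple has property {\rm(a)} of Theorem \ref{thm:main}. The function $\cB$ is continuous, and for all $0\le t_1<t_2\le T$,
\begin{equation}\label{eq:reverse}
\cB(t_2)-\cB(t_1)\ge\limsup_{h\searrow0}\frac1h\int_{t_1}^{t_2-h}\langle\rho(t),d_h(t)\rangle\dt\ge0.
\end{equation}
\end{proposition}
\begin{proof}
(i) \textit{Averages of the energy.} By Lemmas \ref{lem:U} and \ref{lem:cont}, $u$ is continuous in $H^1$ and $z$ is continuous in $W^{1,p}$. So all terms of $E$ are continuous in time, except possibly $\frac12\|\nabla c\|_{L^2}^2$, which is lower semicontinuous. Let $t_0\in[0,T]$, and let $I_h\subset[0,T]$ be an interval of length $h$ with endpoint $t_0$. We claim
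\begin{equation}\label{eq:averages}
\lim_{h\searrow0}\frac1h\int_{I_h}E\dt=E(t_0).
\end{equation}
The lower bound follows from lower semicontinuity. For the upper bound, note that $\|c(t)-c(t_0)\|_*\le m_h:=\int_{I_h}\|\mu\|_{H^1}\dt$ for $t\in I_h$. Lemma \ref{lem:taylor} with $s=t_0$ and $d=0$ gives, for a.e.\ $t\in I_h$,
\[
E(t)\le\cE(u(t_0),c(t_0),z(t))+C\|b(t)-b(t_0)\|_{H^1}+m_h\|\mu(t)\|_{H^1}+Km_h^2.
\]
The first term on the right tends to $E(t_0)$ as $t\to t_0$. The average of the third is $m_h^2/h\le\int_{I_h}\|\mu\|_{H^1}^2\dt\to0$, and the other two terms also vanish in the limit. This proves \eqref{eq:averages}.

(ii) \textit{Time increments.} Apply Lemma \ref{lem:taylor} with $s=t+h$ and $d=d_h(t)$, integrate over $(t_1,t_2-h)$ and divide by $h$. By \eqref{eq:averages}, the left hand side tends to $E(t_2)-E(t_1)$. The difference quotients of $b$, $c$ and $z$ converge in $L^1(0,T;H^1)$, $L^2(0,T;(H^1)^*)$ and $L^2(\Omega_T)$, respectively. Also $\sigma\in L^\infty(0,T;L^2)$ and $\langle\partial_tc,\mu\rangle=-\|\nabla\mu\|_{L^2}^2$. So the first integral on the right hand side tends to
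\[
\int_{t_1}^{t_2}\!\!\io\sigma:e(\partial_tb)-|\nabla\mu|^2-\alpha|\partial_tz|-\beta|\partial_tz|^2\dx\dt.
\]
The term with $K$ is at most $Kh\|\partial_tc\|^2_{L^2(0,T;(H^1)^*)}$ in absolute value. The term with $f$ tends to $0$ by Corollary \ref{cor:remainder}. This proves \eqref{eq:reverse}.

(iii) \textit{Continuity.} By \eqref{eq:reverse}, $\cB$ is monotone, and by \eqref{eq:averages} it has no jumps. Hence $E$ is continuous, and so is $\|\nabla c(\cdot)\|_{L^2}$. Together with weak continuity this gives $c\in C([0,T];H^1(\Omega))$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Proposition \ref{prop:reverse} gives (a) and shows that $\cB$ is continuous and non-decreasing. Each of (iv) and (iv)$'$ then forces $\cB$ to be constant, which is (b). Now (c) follows from \eqref{eq:reverse} with $t_1=0$ and $t_2=T$.

We turn to (d). For a.e.\ $t$, positivity gives $|\langle\rho(t),\zeta\rangle|\le\langle\rho(t),1\rangle\|\zeta\|_{L^\infty}$. So on $C^1(\overline\Omega)$ the functional $\rho(t)$ is represented by a finite non-negative Radon measure on $\overline\Omega$. By \eqref{eq:rho},
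\begin{equation}\label{eq:measure}
\Delta_pz(t)=\rho(t)+\big(\chi_{\{z>0\}}\partial_zW-\alpha+\beta\partial_tz\big)(t)\qquad\text{as distributions in }\Omega.
\end{equation}
This proves the first assertion of (d). Let $\rho^a\ge0$ be the Lebesgue density of $\rho$. It is measurable on $\Omega_T$, being the a.e.\ limit of the spatial mollifications of $\rho$.

Since $\Omega$ is Lipschitz, each $\zeta\in Z_+$ is the limit, in $W^{1,p}$ and a.e., of uniformly bounded non-negative functions $\zeta_k\in C^1(\overline\Omega)$. By \eqref{eq:rho} and Fatou's lemma,
\[
\langle\rho(t),\zeta\rangle=\lim_{k\to\infty}\langle\rho(t),\zeta_k\rangle\ge\io\rho^a(t)\zeta\dx.
\]
Choose $h_k\searrow0$ with $d_{h_k}/h_k\to|\partial_tz|$ a.e. Fatou's lemma and (c) give
\[
\int_{\Omega_T}\rho^a|\partial_tz|\dx\dt\le\liminf_{k\to\infty}\frac1{h_k}\int_0^{T-h_k}\langle\rho(t),d_{h_k}(t)\rangle\dt=0.
\]
Let $F=\chi_{\{z>0\}}\partial_zW-\alpha-(\Delta_pz)^a$. By \eqref{eq:measure}, $F+\beta\partial_tz=-\rho^a$. Almost everywhere on $\{\partial_tz<0\}$ we have $\rho^a=0$, so $\beta\partial_tz=-F$. On $\{\partial_tz=0\}$ we have $F\le0$. This is \eqref{eq:flow}.

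Finally, on $\{z>0\}$ the inclusion \eqref{eq:inclusion} holds with $\rho^a\in\partial I_{(-\infty,0]}(\partial_tz)$. On $\{z=0\}$ we have $\partial_tz=0$ a.e., and there the two subdifferentials add up to $\R$.
\end{proof}

\end{document}
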